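# Rigorous long tail distributions on the ergodic side of the many body localization transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization of short random field Heisenberg chains shows heavy tails in the eigenstate fluctuations of the local magnetization, and an entanglement distribution that extends almost to zero. We prove that such tails exist for all large lengths $L$, at explicit disorder strengths well below the estimated transition. With probability at least $e^{-O(L)}$, a sample has an exact area law eigenstate with frozen spins in the middle of its spectrum. This holds for $h>21/8$ on the ring and for $h\ge1.4$ on the open chain. Gaussian eigenstate thermalization would make such states doubly exponentially rare. We also identify the origin of the low entanglement tail on the ring, at every disorder strength. An eigenstate with small entanglement entropy $s$ must contain a frozen ferromagnetic domain of length at least of order $\ln(1/s)/\ln\ln(1/s)$ around each cut. Neither result assumes anything about level statistics.

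## I. Introduction

According to the eigenstate thermalization hypothesis (ETH) [1], local observables take nearly the same value in all eigenstates of nearly the same energy. In generic systems the remaining fluctuations are found to be Gaussian, with a width that is exponentially small in the length $L$ [2]. Eigenstates far from the thermal value should then be doubly exponentially rare, in agreement with numerical work on clean chains [3].

Strong disorder is expected to destroy ETH through many body localization (MBL). For the random field Heisenberg chain, Ref. [4] located the transition at $h_c\approx3.7$ in the middle of the spectrum, and later estimates are larger [5]. The ergodic side is itself anomalous. For $L\le22$, Luitz [6] found heavy tails in the magnetization differences of adjacent eigenstates at $h\gtrsim1.6$, together with entanglement entropies close to zero. He suggested that the tails persist in long chains, and that low entanglement comes from localized regions at the subsystem boundaries. Further numerical studies confirmed the deviations from Gaussian statistics [7]. At strong disorder, Refs. [8] related nearly frozen spins to long ferromagnetic clusters, using numerics and a free fermion picture.

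Existing theorems on disordered chains concern other regimes. Imbrie's construction [9], recently amended and extended [10], requires strong disorder and an assumption on level statistics. Ref. [10] removes that assumption for a chain with heavy tailed weak bonds. The results of Elgart and Klein [11] apply at zero energy density. The closest result is that of De Roeck, Giacomin, Huveneers and Prośniak [12], who prove that a strongly disordered open chain is fully localized with at least exponentially small probability. Their proof is perturbative, with a large and unspecified disorder threshold.

This article establishes the tails at intermediate disorder and proves that frozen regions at the cuts are necessary for very low entanglement. Section III constructs exact nonthermal eigenstates (Theorem 1). Section IV deduces lower bounds on both tails. It then proves the statement about frozen regions (Theorem 2), which gives an upper bound on the entanglement tail.

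## II. Model and Method

We study the spin-$\frac12$ Hamiltonian

$$
H=\sum_{\langle ij\rangle}\vec S_i\cdot\vec S_j+\sum_i h_iS_i^z \tag{1}
$$

at zero total magnetization. The length $L$ is even, and the $h_i$ are independent and uniform on $[-h,h]$. We set $k=2$ for the ring and $k=1$ for the open chain. As in Ref. [6], the energy density is $\epsilon=(E-E_{\min})/(E_{\max}-E_{\min})$, with the extremal energies of the sample. Define

$$
\kappa_+(h)=\operatorname{arccosh}\!\left(2h+\tfrac12\right),\qquad
\epsilon_k(h)=1-\min\Big\{1,\frac{2h}{2+h}\Big\}\Big(1-\frac{k\ln2}{\kappa_+(h)}\Big). \tag{2}
$$

Our lower bounds hold in two regimes:

* **(A)** the ring at $\epsilon=\frac12$, with $h>21/8$;
* **(B)** the ring or the open chain, with $h>k/2$ and $\epsilon_k(h)<\epsilon<1$.

The functions $\epsilon_k$ decrease with $h$, and

$$
\epsilon_1(1.4)<0.49,\qquad \epsilon_2(1.4)<0.79,\qquad \epsilon_2(2)<0.64 .
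$$

For every $h\ge1.4$, regime (B) therefore contains the open chain at $\epsilon=0.5$ and the ring at $\epsilon=0.8$. At the latter energy density the estimated transition is at $h_c\approx2.3$ [4,6]. These numerical estimates serve only to place the results in the phase diagram.

We collect eigenstates from a window $|\epsilon_n-\epsilon|\le w_L$. Here $0<w_L\le1$ is any sequence with $\ln w_L=o(L)$, such as a constant or an inverse power of $L$. The letters $c,C$ denote positive constants that depend neither on $L$ nor on the sample.

The method is to pin the walls of a configuration with two domains. A wall can then decay only by tunnelling through a polarized barrier whose length is proportional to $L$. We show that it survives as an exact eigenstate when the *square* of the tunnelling amplitude is exponentially smaller than $2^{-L}$. Comparing a golden rule rate with the level spacing is a familiar heuristic [13], and extensive barriers were used to prove eigenstate localization in a geometrically nonlocal model in Ref. [14]. Our tools are a Combes–Thomas estimate [15], a Wegner estimate [16] and spectral averaging [17]. We prove the versions that we need.

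## III. Local magnetization

Let $\sigma_i=+1$ for $i\le L/2$ and $\sigma_i=-1$ otherwise. We also write $\sigma$ for the corresponding product state, which has $k$ domain walls. Let $d_i\ge1$ be the distance of site $i$ from the nearest wall. The operator $n_i=\frac12-\sigma_iS_i^z$ detects a flipped spin, and $N=\sum_in_i$.

**Theorem 1.** *In regimes (A) and (B) there is $\Gamma_0<\infty$ such that, for all large $L$, the following holds with probability at least $e^{-\Gamma_0L}$. The Hamiltonian has a nondegenerate eigenstate $\psi$ with $|\epsilon_\psi-\epsilon|\le w_L$ and*

$$
\big|\langle S_i^z\rangle_\psi-\tfrac12\sigma_i\big|\le Ce^{-cd_i}\ \text{ for all } i,\qquad \langle N\rangle_\psi\le1-c. \tag{3}
$$

*On the ring, $\psi$ is within $e^{-cL}$ in norm of a state that factorizes across a bipartition into two half chains.*

*In regime (A), any $\Gamma_0>\ln[2h/(h-21/8)]$ is allowed, with $c,C$ depending on $\Gamma_0$. The same samples then have a second eigenstate, at energy density $1-\epsilon_\psi+O(1/L)$, which satisfies (3) with $-\sigma$ in place of $\sigma$.*

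For $w_L=1/L$, the last statement gives two eigenstates in the middle of the spectrum whose energies differ by $O(1)$. Away from the walls their local magnetizations are saturated and opposite. No function of the energy density that is smooth uniformly in $L$ can describe both.

### A. Pinned domain walls

Put $b_i=\sigma_ih_i$, and let $P_{ij}=\frac14-\vec S_i\cdot\vec S_j$ be the singlet projector. Then $H=E_{\rm ref}+\hat H$, where

$$
\hat H=-\sum_{\langle ij\rangle}P_{ij}-\sum_ib_in_i,\qquad
E_{\rm ref}=\frac{\#\text{bonds}}4+\frac12\sum_ib_i . \tag{4}
$$

Let $Q=1-|\sigma\rangle\langle\sigma|$. At zero magnetization flips come in pairs, so $N\ge2Q$. We also have

$$
P_{ij}\le n_i+n_j\ \text{ inside a domain},\qquad
P_{ij}\le n_i+n_j+\tfrac58\ \text{ at a wall}. \tag{5}
$$

The first bound holds because the singlet contains exactly one flip. The second holds because, at a wall, the lowest eigenvalue of $n_i+n_j-P_{ij}$ is $(1-\sqrt5)/2$.

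A *well* is an interval of $2R$ sites centered on a wall. It is an *upper* well if $b_i\ge a$ on all its sites, and a *lower* well if $b_i\le-a$ on all its sites. We use the following layouts:

* **(A)** one upper and one lower well, with $21/8<a<h$ and $R=\lfloor L/4\rfloor-1$;
* **(B)** $k$ upper wells, with $k/2<a<h$, $R=\lfloor fL/(2k)\rfloor$ and $k\ln2/\kappa_+(a)<f<1$.

Each well is bordered by two sites that belong to no well. We call the fields *admissible* if they satisfy the inequalities of the layout.

Consider one well, in its own sector of zero magnetization. Let $\hat H_w$ consist of the terms of $\hat H$ that act on it, with the two bordering spins projected onto their values in $\sigma$. Set $K=-\hat H_w$ for an upper well and $K=\hat H_w$ for a lower well. With $N$, $Q$ and $\sigma$ now referring to the well, $P_{ij}\ge0$ and (5) give

$$
\begin{aligned}
\text{upper:}&\quad K\ge aN, &&\langle\sigma|K|\sigma\rangle=\tfrac12,\\
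\text{lower:}&\quad K\ge(a-2)N-\tfrac58, &&\langle\sigma|K|\sigma\rangle=-\tfrac12 .
\end{aligned} \tag{6}
$$

The lowest eigenvalue $E_0$ of $K$ is at most $\langle\sigma|K|\sigma\rangle$. Hence $|E_0|\le\frac58$, and on $\sigma^\perp$

$$
QKQ\ge E_0+g,\qquad g_{\rm upper}=2a-\tfrac12,\quad g_{\rm lower}=2a-\tfrac{33}8 . \tag{7}
$$

By interlacing, $E_0$ is simple and has a gap of at least $g$. By (6), the ground state has $\langle N\rangle\le1/(2a)$ in an upper well and $\langle N\rangle\le1/[8(a-2)]$ in a lower well.

We shall average over the shift $b_i\to b_i-t$, which turns $\hat H$ into $\hat H+tN$.

**Lemma 1.** *Fix $\kappa>0$ with $\cosh\kappa<1+g$. For large $L$ and complex $|t|\le L^{-2}$, the ground state of $K$ continues analytically to an eigenvector $\phi_w(t)$ of the shifted operator $K(t)$, normalized by $\langle\sigma|\phi_w(t)\rangle=1$. It satisfies*

$$
|E_0(t)-E_0|\le 1/L,\qquad \|\phi_w(t)\|\le C,\qquad\|n_i\phi_w(t)\|\le Ce^{-\kappa d_i}.
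$$

*Proof.* The perturbation has norm at most $1/L$. The isolated eigenvalue therefore continues analytically and moves by at most $1/L$.

Every configuration other than $\sigma$ has a flip on each side of the wall. Choose one side, and let $r\ge1$ be the distance from the wall to the outermost flip on that side. Within $\sigma^\perp$, $r$ changes only when this flip hops by one site. The outward hop is injective on configurations and has amplitude $\pm\frac12$. Thus $QKQ=K_0+T+T^\dagger$, where $K_0$ conserves $r$, $T$ raises it by one, and $\|T\|\le\frac12$.

The Hermitian part of $e^{\kappa r}QKQe^{-\kappa r}$ is $QKQ+(\cosh\kappa-1)(T+T^\dagger)$. By (7), the Hermitian part of

$$
e^{\kappa r}\,[QK(t)Q-E_0(t)]\,e^{-\kappa r}
$$

is at least $1+g-\cosh\kappa-2/L\ge c$ on $\sigma^\perp$. This operator therefore has a bounded inverse, and the eigenvector is

$$
\phi_w(t)=\sigma-[QK(t)Q-E_0(t)]^{-1}QK\sigma .
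$$

The vector $QK\sigma$ has norm $\frac12$ and $r=1$, so $\|e^{\kappa r}Q\phi_w(t)\|\le C$. Applying this on both sides of the wall proves the lemma. ∎

Return to the whole chain. Let $\phi(t)$ be the product of the states $\phi_w(t)$ with the configuration $\sigma$ outside the wells. Let $e(t)$ be the sum of the corresponding eigenvalues of the shifted operators $\hat H_w$. The residual

$$
v(t)=[\hat H+tN-e(t)]\,\phi(t)
$$

consists only of terms in which a flip hops from the end of a well to a bordering site. It is therefore orthogonal to $\sigma$ and to $\phi(t)$. By Lemma 1, $\|v(t)\|\le\xi:=Ce^{-\kappa R}$.

In layout (A), both wells have $1+g>17/8=\cosh(2\ln2)$, so we may take $\kappa>2\ln2$. In layout (B) we may take $\kappa>k\ln2/f$. In both cases, for large $L$ and uniformly over admissible fields,

$$
\xi^2\le2^{-L}\theta^4\quad\text{with }\theta=e^{-cL},\qquad
\nu:=\langle N\rangle_{\phi(0)}\le1-c . \tag{8}
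$$

For the second bound, note that $\nu\le\frac4{21}+\frac15$ in (A) and $\nu\le k/(2a)$ in (B).

### B. From the trial state to an eigenstate

The residual $\xi$ can be exponentially larger than $2^{-L}$, so ordinary perturbation theory does not suffice.

**Lemma 2.** *Fix admissible fields, and put $t_0=L^{-4}$ and $\delta=2^{-L}\theta$. For large $L$, the following holds for all $t\in[-t_0,t_0]$ outside a set of measure at most $12\theta$. The operator $\hat H+tN$ has a simple eigenvalue within $\delta$ of $e(t)$, with an unnormalized eigenvector within $4\theta$ of $\phi(t)$.*

*Proof.* The Hellmann–Feynman theorem gives $e'(0)=\nu$. Lemma 1 and Cauchy's estimate give $|e''(t)|\le CL^3$ for $|t|\le2t_0$. Hence $|e'(t)|\le1$ on this disc.

Define $M(t)=Q[\hat H+tN-e(t)]Q$ on $\sigma^\perp$. Since $N\ge2$ there, we have in the same disc

$$
M'(t)\ge1\quad(t\text{ real}),\qquad
\operatorname{Im}M(t)\ge\operatorname{Im}t\quad(\operatorname{Im}t\ge0). \tag{9}
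$$

For $y>0$, the function

$$
F(t)=\langle v(\bar t)|\,(M(t)+iy)^{-1}\,|v(t)\rangle
$$

is thus analytic on the closed upper half of the disc, and $|F(t)|\le\xi^2/\operatorname{Im}t$.

Integrate $(4t_0^2-t^2)F(t)$ over $[-2t_0,2t_0]$, and deform the contour to the upper semicircle. There $|4t_0^2-t^2|=4t_0\operatorname{Im}t$, so the integral has modulus at most $8\pi t_0^2\xi^2$. For real $t$,

$$
-\operatorname{Im}F(t)=y\,G(t,y),\qquad G(t,y):=\|(M(t)+iy)^{-1}v(t)\|^2 .
$$

The weight $4t_0^2-t^2$ is nonnegative on $[-2t_0,2t_0]$ and at least $3t_0^2$ on $[-t_0,t_0]$. Therefore

$$
\int_{-t_0}^{t_0}G(t,y)\,dt\le 9\xi^2/y . \tag{10}
$$

We discard three sets of $t$, using $\xi^2\le\delta\theta^3$.

1. The set where $M(t)$ has an eigenvalue in $[-\delta,\delta]$. By (9), each ordered eigenvalue increases at a rate of at least one. This set has measure at most $2\delta\,2^L=2\theta$.
2. The set where $G(t,\delta)>\theta^2$. By (10), its measure is at most $9\theta$.
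3. The set where $\int_\delta^1G(t,y)\,dy>\delta\theta$. By (10), its measure is at most $9\theta^2\ln(1/\delta)\le\theta$.

Fix any remaining $t$. For $|x|\ge\delta$,

$$
\frac1{x^2}\le\frac2{x^2+\delta^2},\qquad
\frac1{|x|}\le\frac4\pi\int_\delta^\infty\frac{dy}{x^2+y^2}.
$$

Apply these inequalities to the spectrum of $M$, and use $G\le\xi^2/y^2$ for $y\ge1$. This gives

$$
\|M^{-1}v\|\le\sqrt2\,\theta,\qquad
|\langle v|M^{-1}|v\rangle|\le\tfrac4\pi(\delta\theta+\xi^2)\le2\delta\theta . \tag{11}
$$

Write $X=\hat H+tN-e(t)$ and $\tilde\phi=\phi-M^{-1}v$. Then $QX\tilde\phi=0$, so $X\tilde\phi$ is a multiple of $\sigma$. Taking the scalar product with $\phi$, and using $\langle\phi|\sigma\rangle=1$ and $\langle v|\phi\rangle=0$, we find

$$
X\tilde\phi=-\langle v|M^{-1}|v\rangle\,\sigma .
$$

By (11), the component of $\tilde\phi$ on eigenvectors of $X$ with eigenvalues outside $[-\delta,\delta]$ has norm at most $2\theta$. Since $\|\tilde\phi\|\ge1$, there is an eigenvalue inside this interval. By interlacing with $M$ there is at most one, counted with multiplicity. The projection of $\tilde\phi$ onto that eigenspace lies within $(2+\sqrt2)\theta$ of $\phi$. ∎

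### C. Energy density and probability

Consider a cube of admissible fields $b_i=\bar b_i+u_i$ with $|u_i|\le\eta$, where $\eta>0$ is independent of $L$. Call a point *bad* if the conclusion of Lemma 2 fails there at $t=0$.

The cube is swept out, with unit Jacobian, by segments in the direction $(1,\dots,1)$ that start on $L$ of its faces. Each segment is covered by $O(L^4)$ of the intervals of Lemma 2. Consequently,

$$
\text{the bad points form a fraction at most }CL^5\theta\text{ of the cube.} \tag{12}
$$

It remains to place the energy in the window. Let $\epsilon_\phi$ be the energy density of $E_{\rm ref}+e(0)$, and recall that $e(0)=O(1)$. Comparing the mean energy of $\pm\sigma$ with that of the two Néel states gives $E_{\max}-E_{\min}\ge L/2-1$. Extremal eigenvalues change by at most $L\max_i|b_i-b_i'|$ when $b$ is replaced by $b'$. Hence $\epsilon_\phi$ is Lipschitz in the maximum norm of the fields, uniformly in $L$.

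We now choose a path of cubes, labelled by $z\in[-1,1]$, along which $\epsilon_\phi$ crosses $\epsilon$.

*Regime (A).* Put $m=(a+h)/2$ and $\eta=(h-a)/2-\tau$, with $\tau>0$ small. Take $\bar b_i=m+z\tau$ in the upper well, $\bar b_i=-m+z\tau$ in the lower well, and $\bar b_i=0$ on the $O(1)$ other sites. Throughout these cubes,

$$
E_{\max},\,E_{\min}=\frac L4\pm\frac12\sum_i|b_i|+O(1). \tag{13}
$$

To see this, take the configuration that is parallel, or antiparallel, to the fields in the wells and equals $\sigma$ elsewhere. It has zero magnetization and $O(1)$ walls, and so provides the variational bound. For $E_{\max}$, the opposite bound follows from $P_{ij}\ge0$. For $E_{\min}$, it follows from $|b_i|\ge2$ in the wells and from (4) and (5), written relative to the antiparallel configuration. Thus

$$
\epsilon_\phi=\frac{\sum_{i\in\text{upper well}}|b_i|}{\sum_i|b_i|}+O(1/L). \tag{14}
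$$

For uniformly distributed $u$, this tends in probability to $\frac12+z\tau/(2m)$.

*Regime (B).* By (2), we can choose $a<m<h$ and $f$ so that

$$
\epsilon_*:=1-(1-f)\min\{1,\,2m/(2+m)\}<\epsilon .
$$

Take $\bar b_i=m$ in the wells and $\bar b_i=zm$ elsewhere. First let $u=0$. At $z=1$ we have $E_{\max}\le E_{\rm ref}$, so $\epsilon_\phi\ge1-O(1/L)$.

At $z=-1$, the configuration parallel to the fields has zero magnetization and $O(1)$ walls. Hence

$$
E_{\max}=\left(\tfrac14+\tfrac m2\right)L+O(1),\qquad E_{\max}-E_{\rm ref}=(1-f)mL+O(1).
$$

Share each field term equally between its two bonds. All but $O(1)$ bonds then carry $\vec S_i\cdot\vec S_j\pm\frac m2(S_i^z+S_j^z)$, which gives

$$
E_{\min}\ge L\min\left\{-\tfrac34,\ \tfrac14-\tfrac m2\right\}-O(1).
$$

It follows that $\epsilon_\phi\le\epsilon_*+O(1/L)$. Now fix $\eta<\min\{m-a,\,h-m\}$ small. By the Lipschitz bound, $\epsilon_\phi<\epsilon$ at $z=-1$ and $\epsilon_\phi>\epsilon$ at $z=1$, for all $u$.

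*Conclusion of the proof of Theorem 1.* In both regimes, $\epsilon_\phi$ crosses $\epsilon$ for at least half of all $u$. For each such $u$, the inequality $|\epsilon_\phi-\epsilon|\le w_L/2$ holds on a set of $z$ of measure at least $cw_L$. By Fubini's theorem, there is a $z$ for which it holds on a fraction at least $cw_L$ of the cube.

Since $\ln w_L=o(L)$, the bad fraction (12) is negligible in comparison, and $\delta\ll w_L$. The cube has probability $(\eta/h)^L$. So with probability at least $cw_L(\eta/h)^L$, the window contains a nondegenerate eigenstate $\psi$ within $C\theta$ of $\phi/\|\phi\|$.

Equation (3) follows from Lemma 1, (8) and $d_i\le L$. On the ring, $\phi$ factorizes across two antipodal cuts in the middle of the domains, because these lie outside the wells.

In regime (A), the stated range of $\Gamma_0$ follows by taking $a$ close to $21/8$ and $\tau$ small. Replacing $\sigma$ by $-\sigma$ exchanges the upper and lower wells, so (12) also applies to $-\sigma$ on the same cube. We discard both bad sets. The energy density of the second state follows from (14). ∎

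## IV. Probability distributions

Let $\mathbb P_L$ describe the pooled histograms. We draw a sample, discarding it if its window is empty. We then draw uniformly an eigenstate $|n\rangle$ in the window, a site $i$ and, on the ring, a position of the half chain cut. At most $L^22^L$ choices are involved for each sample. Throughout this section we fix $\Gamma>\Gamma_0+\ln2$.

### A. Eigenstate to eigenstate fluctuations

Let $\Delta_i=\langle n|S_i^z|n\rangle-\langle n+1|S_i^z|n+1\rangle$, where $|n+1\rangle$ is the next eigenstate in energy.

**Corollary 1.** *In regimes (A) and (B), for all large $L$,*

$$
\mathbb P_L\big(|\Delta_i|\ge c/L\big)\ge e^{-\Gamma L}. \tag{15}
$$

*Proof.* Let $\psi$ be the state of Theorem 1 and $\psi'$ the next eigenstate. Orthogonality and $N\ge2Q$ give

$$
|\langle\sigma|\psi'\rangle|^2\le1-|\langle\sigma|\psi\rangle|^2\le\tfrac12\langle N\rangle_\psi .
$$

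Hence $\langle N\rangle_{\psi'}\ge2-\langle N\rangle_\psi$. By (3),

$$
\sum_i\sigma_i\Delta_i=\langle N\rangle_{\psi'}-\langle N\rangle_\psi\ge2c,
$$

so at least one site has $|\Delta_i|\ge c/L$. ∎

Equation (15) excludes every Gaussian tail bound of width $o(L^{-3/2})$. In particular, the pooled distribution cannot have both an exponentially small width and Gaussian tails.

Suppose that its width is $\Sigma_L\le e^{-\gamma L}$, as ETH predicts. At $x_L=ce^{\gamma L}/L$, the rescaled distribution then satisfies

$$
\mathbb P_L\big(|\Delta_i|/\Sigma_L\ge x_L\big)\ge x_L^{-\Gamma/\gamma-o(1)} . \tag{16}
$$

No tail bound that is uniform in $L$ can then decay faster than this power law. All rescaled absolute moments of order $q>\Gamma/\gamma$ diverge exponentially with $L$. For the ring at $h=3$ and $\epsilon=\frac12$, any $\Gamma>\ln32$ is allowed.

### B. Entanglement entropy

**Corollary 2.** *The state of Theorem 1 has von Neumann entanglement entropy $S_E\le C$ for every subsystem. In regimes (A) and (B), for all large $L$, we therefore have $\mathbb P_L(S_E\le C)\ge e^{-\Gamma L}$. On the ring,*

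$$
\mathbb P_L\big(S_E\le e^{-cL}\big)\ge e^{-\Gamma L}. \tag{17}
$$

*Proof.* Let $h_2$ be the binary entropy. By subadditivity, $S_E\le\sum_ih_2(\langle n_i\rangle_\psi)$, and (3) bounds this sum by a constant. On the ring, take the bipartition of Theorem 1. The largest Schmidt weight is $1-x$ with $x\le e^{-cL}$, so $S_E\le h_2(x)+xL\ln2$. This gives (17) after decreasing $c$. ∎

### C. Weak links

In the states just constructed, the cuts pass through frozen domains. We now show that this is true of every eigenstate with sufficiently low entanglement. Define

$$
\ell(s)=\Big\lfloor\frac{\ln(1/s)}{20\ln\ln(1/s)}\Big\rfloor .
$$

**Theorem 2.** *For every $h$ there is $s_0>0$ with the following property. Take a ring of any even length, any fields $|h_i|\le h$, and an arc $A$ with $2\le|A|\le L-2$. Let $\psi$ be an eigenstate of definite magnetization whose entanglement entropy on $A$ is at most $s$, where $0<s\le s_0$. Then, at each of the two cuts, there is a sign $\pm$ such that*

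$$
\sum_j\Big(\tfrac12\mp\langle S_j^z\rangle_\psi\Big)\le s^{1/8}. \tag{18}
$$

*The sum runs over the $\ell(s)$ sites on each side of that cut.*

*Proof.* Let $B$ be the complement of $A$. Denote the two cut bonds by $(p,q)$ and $(p',q')$, with $p,p'\in A$. Write $H=H_A+H_B+V$, where $\|V\|\le\frac32$, and $H\psi=E\psi$. Constants depend only on $h$.

*Step 1: an approximate product state.* The largest eigenvalue $\lambda$ of the reduced density matrix $\rho_A$ satisfies $\lambda\ge e^{-s}\ge\frac34$. Let $\varphi=\alpha\otimes\beta$ be the corresponding product of Schmidt vectors. Then $\|\psi-\varphi\|^2=2-2\sqrt\lambda\le s$. Since $\lambda$ is simple, $\alpha$ and $\beta$ have definite magnetizations.

Let $Q_A=1-|\alpha\rangle\langle\alpha|$ and $Q_B=1-|\beta\rangle\langle\beta|$. Stationarity gives

$$
[H_A,\rho_A]=-\operatorname{Tr}_B\big[V,|\psi\rangle\langle\psi|\big],
$$

which has norm at most 3. Applied to $\alpha$, the left side equals $(\lambda-\rho_A)Q_AH_A\alpha$. On the range of $Q_A$ we have $\lambda-\rho_A\ge\frac12$. Thus $\|Q_AH_A\alpha\|\le6$, and likewise for $B$.

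With $E'=\langle H_A+H_B\rangle_\varphi$, it follows that $\|(H-E')\varphi\|\le14$. The scalar product with $\psi$ gives $|E-E'|\le14/\sqrt\lambda$. Hence $\|(H-E)\varphi\|\le C$.

Let a tilde denote subtraction of the expectation value in $\varphi$, and put

$$
W=\sum_{\mu=x,y,z}\big(\tilde S_p^\mu\tilde S_q^\mu+\tilde S_{p'}^\mu\tilde S_{q'}^\mu\big).
$$

Then $W\varphi=Q_AQ_B(H-E)\varphi$. Since $(H-E)\psi=0$,

$$
\|W\varphi\|^2=\langle(H-E)W\varphi\,|\,\varphi-\psi\rangle
\le\big(\|[H,W]\|+C\|W\|\big)\sqrt s .
$$

The operator $W$ acts on four sites, so $\zeta:=\|W\varphi\|\le Cs^{1/4}$.

*Step 2: the spins at a cut are frozen and parallel.* The transverse expectation values vanish, so $W=W_0+\frac12(J^++J^-)$. Here $W_0$ is the $\mu=z$ part, and

$$
J^+=S_p^+S_q^-+S_{p'}^+S_{q'}^-,\qquad J^-=(J^+)^\dagger .
$$

These three operators change the magnetization of $A$ by different amounts. Their images of $\varphi$ are therefore orthogonal, and each has norm $O(\zeta)$. The same bound follows for the image of $\varphi$ under

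$$
[J^+,J^-]=(S_p^z+S_{p'}^z)-(S_q^z+S_{q'}^z).
$$

Variances add in a product state, so $(\tilde S_p^z+\tilde S_{p'}^z)\alpha$ and $(\tilde S_q^z+\tilde S_{q'}^z)\beta$ are both $O(\zeta)$. Consequently

$$
W_0\varphi=2\,\tilde S_p^z\alpha\otimes\tilde S_q^z\beta+O(\zeta),
$$

and one of the two factors has norm $O(\sqrt\zeta)$. After exchanging $A$ with $B$, or reversing all spins and fields, we may assume $\|S_p^+\varphi\|=O(\sqrt\zeta)$. The identity

$$
S_p^+J^-=S_q^++\big(S_{p'}^-S_{q'}^+-S_p^-S_q^+\big)S_p^+
$$

then gives $\|S_q^+\varphi\|=O(\sqrt\zeta)$. Writing $\psi_j=S_j^+\psi$, we obtain

$$
\|\psi_p\|,\ \|\psi_q\|\le Cs^{1/8}. \tag{19}
$$

*Step 3: freezing propagates.* Direct calculation gives

$$
[H,S_j^+]=(h_j+S_{j-1}^z+S_{j+1}^z)S_j^+-S_j^z(S_{j-1}^++S_{j+1}^+).
$$

Because $2S_j^z$ is unitary,

$$
\|\psi_{j\pm1}\|\le\|\psi_{j\mp1}\|+2(h+1)\|\psi_j\|+2\|(H-E)\psi_j\| . \tag{20}
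$$

Write $H$ as a sum of bounded bond terms. After $r$ commutators of $S_j^+$ with such terms, the support is an interval of at most $r+1$ sites, which meets at most $r+2$ bonds. Therefore

$$
\|(H-E)^m\psi_j\|\le\|\operatorname{ad}_H^mS_j^+\|\le(Cm)^m .
$$

Hölder's inequality for the spectral measure of $\psi_j$ now yields

$$
\|(H-E)\psi_j\|\le Cm\,\|\psi_j\|^{1-1/m}.
$$

Choose $m=\lceil\ln(1/s)\rceil$, so that $x^{-1/m}\le e$ for all $x\ge s$. If two consecutive norms $\|\psi_j\|$ are at most some $x\ge s$, then (20) bounds the next one by $Cmx$. Starting from (19), we find $\|\psi_j\|\le(Cm)^ds^{1/8}$ at distance $d$ from the cut.

Since $\|\psi_j\|^2=\frac12-\langle S_j^z\rangle_\psi$, the sum in (18) is at most

$$
2\ell\,(Cm)^{2\ell}s^{1/4}\le s^{1/4-1/10-o(1)}\qquad(s\to0).
$$

This is below $s^{1/8}$ if $s_0$ is small enough. The other cut is treated in the same way. ∎

Frozen domains occupy only a small part of Hilbert space. This turns Theorem 2 into an upper bound on the tail.

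**Corollary 3.** *For any sample on the ring and any half chain cut, let $\mathcal F_L(s)$ be the fraction of all zero magnetization eigenstates with $S_E\le s$. For $s\le s_0$,*

$$
\mathcal F_L(s)\le4^{1-\ell(s)}, \tag{21}
$$

*uniformly in $L$. For large $L$, every such eigenstate has $S_E>L^{-6L}$.*

*Proof.* Let $\Pi$ project onto configurations in which all spins within distance $\ell$ of one cut are parallel. By (18), every state counted in $\mathcal F_L(s)$ has $\langle\Pi\rangle\ge\frac12$, provided $s_0\le2^{-8}$. If $2\ell\le L/2$, the normalized trace of $\Pi$ in the sector is

$$
2\prod_{j=0}^{2\ell-1}\frac{L/2-j}{L-j}\le2\cdot4^{-\ell}.
$$

If $2\ell>L/2$, then $\Pi=0$. Summing over an orthonormal eigenbasis proves (21). Finally, $\ell(L^{-6L})=(0.3-o(1))L>L/4$, so no state has $S_E\le L^{-6L}$. ∎

Combining (17) with (21), the fraction averaged over disorder and cuts satisfies

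$$
e^{-\Gamma L}\le\overline{\mathcal F_L(e^{-cL})}\le e^{-c'L/\ln L}\qquad(h>1). \tag{22}
$$

The two exponents agree up to a factor of order $\ln L$. The states of Theorem 1 also show that $\ell(s)$ is optimal up to the factor $\ln\ln(1/s)$ and a constant, since they have $s=e^{-cL}$ and domains of length $L/2$.

## V. Conclusion

The long tails observed in Ref. [6] exist at all large system sizes. In the middle of the spectrum, this is proved for $h>21/8$ on the ring and for $h\ge1.4$ on the open chain. The weight of nonthermal eigenstates is at least $e^{-\Gamma L}$, which rules out Gaussian tails of exponentially small width. These eigenstates need no fine tuning: by (12), they exist for all but an exponentially small fraction of a cube of fields of fixed side length. On the ring, the proposed origin of the low entanglement tail holds in every sample and at every disorder strength, in the sense that very small entanglement requires long frozen domains at both cuts.

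Several questions remain open.

* The lower bounds come from rare samples, and the rate $\Gamma$ is not optimized. At very strong disorder, Ref. [12] gives a better rate and controls all eigenstates. We do not claim that our states dominate the histograms at $L\le22$, or that the kurtosis itself diverges.
* The lower bounds do not cover the ring at $\epsilon=\frac12$ with $h\le21/8$, or windows containing only a fixed number of levels.
* We have no upper bound on $\mathbb P_L(S_E\le C)$ that decays with $L$. Such a bound would amount to a proof of delocalization.
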